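\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\def\bR{\mathbb{R}}
\def\bi{\mathbf{i}}
\def\cF{\mathcal{F}}
\def\cI{\mathcal{I}}
\def\sfa{\mathsf{a}}
\def\sfk{\mathsf{k}}
\def\sfn{\mathsf{n}}
\def\e{\varepsilon}
\def\bs{\backslash}
\def\ot{\otimes}
\def\tGr{\mathrm{Gr}}
\def\olB{\overline B}
\def\hatP{\overline{\wp}{}'}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Extension of Hodge norms]{Extension of Hodge norms,\\ one weight stratum at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The topological Satake--Baily--Borel completion of a period map has compact fibres, and every stratum passing through a fibre $A$ carries a Hodge norm. Robles proved that these norms are, up to scale, restrictions of one function on a neighborhood of $A$ that is continuous, smooth on strata and constant on fibres. We give a short proof of her theorem. The norms in question all live on a single weight stratum. They fit together there because two polarizations of a family of Hodge structures induce proportional metrics on determinants. Tietze's theorem and a partition of unity then carry the function to the remaining strata.
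\end{abstract}
\maketitle

\section{Introduction}

Let $\olB$ be a smooth projective variety and $Z=\bigcup Z_i$ a simple normal crossing divisor. Consider a period map $\Phi:B\to\Gamma\bs D$ on $B=\olB\bs Z$, coming from a variation of effective, weight $\sfn$, polarized Hodge structure with fibre $(V,Q)$ and unipotent local monodromy. Put $Z_I=\bigcap_{i\in I}Z_i$ and $Z_I^*=Z_I\bs\bigcup_{j\notin I}Z_j$, so that $Z_\emptyset^*=B$. We follow the usual convention that strata are connected; otherwise one indexes their components separately.

The graded quotients of the limiting mixed Hodge structures define a period map $\Phi_I$ on each $Z_I^*$. Green, Griffiths and Robles \cite{GGR} assemble these maps into a topological completion $\Phi_\mathrm{SBB}$ of Satake--Baily--Borel type. We work with the first map
\[
  f \,=\, \Phi'_\mathrm{SBB} : \olB \ \to \ \hatP
\]
in its Stein factorization, and ``fibre'' will mean fibre of $f$. A subset of $\olB$ is \emph{saturated} if it is a union of fibres.

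Write $\cF^p\to\olB$ for the canonically extended Hodge bundles, and set
\begin{equation}\label{E:Lambda}
  \Lambda \ = \ \bigotimes_{p=\sfk}^{\sfn} (\det\cF^p)^{\ot m_p}\,,
  \qquad \sfk=\lceil(\sfn+1)/2\rceil\,.
\end{equation}
Here $m_p=2$ if $\sfn$ is odd and $p>\sfk$, and $m_p=1$ otherwise. (The values of the $m_p\ge0$ play no role below.) By \cite{GGR}, every fibre has a neighborhood over which a power $\Lambda^{\ot\sfa}$ is trivial.

\subsection{Extension of Hodge norms}

Fix a fibre $A$, an open neighborhood $X\subset\olB$ of $A$, and a holomorphic trivialization $s$ of $\Lambda^{\ot\sfa}|_X$. The period map $\Phi_I$ equips $\Lambda|_{Z_I^*}$ with a Hodge metric (\S\ref{S:local}). Define
\[
  h_I \,=\, \|s\|^{2/\sfa} : Z_I^*\cap X \ \to \ \bR_{>0}\,.
\]
Our purpose is to give a simpler proof of the main result of \cite{Rob23}.

\begin{theorem}[{Robles \cite[Theorem 1.8]{Rob23}}]\label{T:main}
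One may shrink $X$ to a saturated open neighborhood of $A$ \emph{(}so that $f:X\to f(X)$ is proper\emph{)} on which there is a continuous function $h:X\to\bR_{>0}$ such that:
\begin{enumerate}[label=\emph{(\roman*)},itemsep=3pt]
\item $h$ is smooth on every $Z_I^*\cap X$, including $B\cap X$;
\item $h$ is constant on fibres;
\item for every stratum $Z_I^*$ that meets $A$, the function $h|_{Z_I^*\cap X}$ is a positive multiple of $h_I$. In particular, $-\log h$ is plurisubharmonic there.
\end{enumerate}
\end{theorem}

\noindent The proof occupies \S\ref{S:proof}. As in \cite[\S3.4]{Rob23}, where $h$ and $h_I$ are compared one chart at a time, ``multiple'' means that $h/h_I$ is constant on each connected component of $Z_I^*\cap X$. Remark \ref{R:constants} shows that nothing is lost by this reading.

\subsection{Earlier work}

Robles proved the theorem as a step toward pseudoconvexity of $X$, and through it the algebraicity of $\hatP$. To our knowledge hers is the only proof in the literature. She defines $h$ on $B\cap X$ by pairing two columns of a period matrix, and then passes to the boundary. This requires a period matrix representation over all of $B\cap X$, and a theorem on monodromy characters to make the pairing single-valued; both come from \cite{GGR}. It also requires an analysis of logarithmic terms along every stratum, for which she invokes the several-variable $\mathrm{SL}_2$--orbit theorem.

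Projective Baily--Borel compactifications of period images have since been constructed by Bakker--Filipazzi--Mauri--Tsimerman \cite{BFMT}; see also Hu--Liu--Shen \cite{HLS}. These results are much deeper than Theorem \ref{T:main}, and we do not use them.

\subsection{Discussion of the proof}

We start at the boundary and work toward $B$. The strata that meet $A$ all lie in one \emph{weight stratum} $S$, along which the graded limit Hodge structure does not degenerate. The theorem prescribes $h$ only on $S$, and $S$ is closed near $A$. On $S$, linear algebra and the maximum principle show that the $h_I$ agree once they are scaled to equal $1$ on $A$. Off $S$, we extend by Tietze's theorem on $\hatP$ and smooth the result, one weight stratum at a time. The smoothing needs bump functions that are constant on fibres, and the trace \eqref{E:rho} supplies them.

Thus we never compute a limit from one weight stratum to another, and the period matrix, the monodromy characters and the several-variable $\mathrm{SL}_2$--orbit theorem drop out of the argument. We use the existence of limiting mixed Hodge structures, Griffiths' curvature formula, and the basic properties of $f$ recalled in \S\ref{S:fibres}. All of these are also used in \cite{Rob23}.

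\begin{remark}
We obtain no formula for $h$ away from $S$. The supplementary results of \cite[\S\S4--5]{Rob23} and the computations of \cite{Rob25} concern the particular function that Robles constructs, and we do not reprove them.
\end{remark}

\section{Preliminaries and review}

We recall the Hodge norms in \S\ref{S:local}, the weight strata in \S\ref{S:weight}, and the fibres in \S\ref{S:fibres}. A \emph{Hodge structure} on a graded real vector space $G=\bigoplus G_\ell$ will mean a pure Hodge structure of weight $\ell$ on each $G_\ell$, and a \emph{polarization} will mean an orthogonal sum of polarizations. We identify a Hodge structure with the real operator $\varphi$ that acts on $G^{p,q}$ by $\bi(p-q)$. The Weil operator $C$ acts on $G^{p,q}$ by $\bi^{p-q}$.

\subsection{Local structure at infinity}\label{S:local}

Let $b\in Z_J^*$, and let $U$ be a coordinate polydisc centered at $b$ with $Z\cap U=\{\prod_{j\in J}t_j=0\}$. Let $N_j$, $j\in J$, be the logarithms of the local monodromy. By the nilpotent orbit theorem, $\Phi$ lifts over $B\cap U$ to
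\[
  \exp\Big(\sum_{j\in J}\tfrac{\log t_j}{2\pi\bi}N_j\Big)\cdot F_x\,,
\]
where $F_x$ is a filtration of $V_\mathbb{C}$ that is holomorphic in $x\in U$. The space $F^p_x$ is the fibre of the bundle $\cF^p$ at $x$. For $I\subset J$, let $W^I$ be the weight filtration of $N_I=\sum_{i\in I}N_i$, centered at $\sfn$. We use two standard facts \cite{Sch73,CK82}.
\begin{enumerate}[label=(\alph*),itemsep=3pt]
\item\label{i:lower}
If $i\in I$, then $N_i(W^I_\ell)\subset W^I_{\ell-2}$.
\item\label{i:lmhs}
For $x\in Z_I^*\cap U$, the filtration $\exp\big(\sum_{j\in J\bs I}\frac{\log t_j}{2\pi\bi}N_j\big)\cdot F_x$ induces a Hodge structure on $\tGr^{W^I}V$. It is polarized by the form $Q_I$ that the Lefschetz decomposition builds from the forms $Q(\cdot,N_I^k\cdot)$ on the primitive subspaces.
\end{enumerate}

The Hodge structures in \ref{i:lmhs} form a polarized variation over $Z_I^*$, with period map $\Phi_I$. The determinant of a filtered vector space is canonically that of its associated graded. So the Hodge metric of this variation induces metrics on the bundles $\det\cF^p|_{Z_I^*}$, and hence on $\Lambda|_{Z_I^*}$. This is the metric that defines $h_I$ (see also Remark \ref{R:H}). By Griffiths' formula \cite[Theorem 5.2]{Gri70}, each $\det\cF^p|_{Z_I^*}$ has semipositive curvature. Therefore
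\begin{equation}\label{E:psh}
  \bi\,\partial\overline\partial(-\log h_I)\ \ge\ 0
  \quad\hbox{on}\quad Z_I^*\cap X\,.
\end{equation}

\subsection{Weight strata}\label{S:weight}

The material here is essentially that of \cite[\S3.1]{GGR}; we include the short proofs. Attach to the stratum $Z_I^*$ the integer
\[
  r(I) \ = \ \sum_{k\ge1}\rank N_I^k\,.
\]

\begin{lemma}\label{L:rank}
If $I\subset J$, then $r(I)\le r(J)$, with equality if and only if $W^I=W^J$.
\end{lemma}

\begin{proof}
Put $W=W^J$. By \ref{i:lower}, $N_I^k$ maps $W_{\sfn+k-1}$ to $W_{\sfn-k-1}$. So
\[
  \dim\ker N_I^k \ \ge\ \dim W_{\sfn+k-1}-\dim W_{\sfn-k-1}\,,
\]
with equality exactly when $\ker N_I^k\subset W_{\sfn+k-1}$ and $N_I^kW_{\sfn+k-1}=W_{\sfn-k-1}$. A Jordan basis shows that equality holds when $W^I=W$, and in particular for $I=J$. Hence $r(I)\le r(J)$, with equality if $W^I=W$. Conversely, if $r(I)=r(J)$, then equality holds for every $k\ge1$. The two conditions then make $N_I^k:\tGr^W_{\sfn+k}\to\tGr^W_{\sfn-k}$ injective, and so bijective. This characterizes $W^I$.
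\end{proof}

The \emph{weight stratum} $S_r$ is the union of the $Z_I^*$ with $r(I)=r$. By Lemma \ref{L:rank}, the set $\bigcup_{j\ge r}S_j$ is closed in $\olB$. Fix $S=S_r$, and suppose that the chart $U$ is centered at $b\in Z_J^*\subset S$. The lemma also gives
\[
  S\cap U \ = \ \bigcup_{I\in\cI_b} Z_I\cap U\,,
  \qquad \cI_b \,=\, \{I\subset J \ | \ r(I)=r\}\,,
\]
and shows that all $I\in\cI_b$ have the same weight filtration $W$. Set $G=\tGr^WV_\bR$.

\begin{lemma}\label{L:phi}
For $x\in S\cap U$, the filtration $F_x$ induces a Hodge structure $\varphi_x$ on $G$, and the dimensions of the $F^p_x\cap W_\ell$ do not depend on $x$. For each $I\in\cI_b$, the family $\varphi_x$ is smooth and polarized by $Q_I$ on all of $Z_I\cap U$.
\end{lemma}

\begin{proof}
By \ref{i:lower}, applied to $J$, the exponential in \ref{i:lmhs} preserves $W$ and acts trivially on $G$. So $F_x$ induces the Hodge structure of \ref{i:lmhs}. Hodge symmetry gives
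\[
  \sum_{p\ge1}\dim(F_x^p\cap W_\ell) \ = \ \sum_{j\le\ell}\tfrac{j}{2}\dim G_j\,.
\]
The terms on the left are upper semicontinuous in $x$ and their sum is constant, so each is constant on the connected set $S\cap U$. It follows that $\varphi_x$ is smooth on $Z_I\cap U$. The first Hodge--Riemann relation and the inequality $Q_I(C_xv,\overline v)\ge0$ pass from $Z_I^*\cap U$ to its closure $Z_I\cap U$. Since $Q_I$ is nondegenerate, this semidefinite hermitian form is definite.
\end{proof}

For $x\in S\cap U\cap X$ we may now regard $s(x)$ as a nonzero vector in $\bigotimes_p(\det F^p_xG_\mathbb{C})^{\ot\sfa m_p}$. Then $h_I(x)^\sfa$ is the squared length of this vector for the polarization $Q_I$. In particular, if $Z_I^*\subset S$, then $h_I$ extends to a smooth positive function on $Z_I\cap S\cap X$, which is an open subset of $Z_I$. We keep the name $h_I$. By continuity, \eqref{E:psh} holds for the extension.

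A change of chart alters $F_x$ by an exponential of the $N_j$ and by a constant change of marking. So the germ of the family $\varphi_x$ at a point of $S$ is independent of the chart, up to a constant isomorphism of $G$.

\subsection{The fibres}\label{S:fibres}

We need two properties of the completion constructed in \cite[\S3]{GGR}. Neither involves the Hodge norms.
\begin{enumerate}[label=(\Roman*),itemsep=3pt]
\item\label{i:top}
The map $f$ is a continuous surjection onto a Hausdorff space. Its fibres are connected, compact algebraic subsets of $\olB$.
\item\label{i:fibre}
Each fibre $A'$ lies in a single weight stratum $S$. If $U$ is a small enough chart centered at $b\in A'$, then
\[
  A'\cap U \ = \ \{x\in S\cap U \ | \ \varphi_x=\varphi_b\}\,.
\]
\end{enumerate}

Property \ref{i:top} is \cite[\S\S3.2--3.3]{GGR}. Property \ref{i:fibre} is the definition of $f$, read in a chart. Indeed, each $\Phi_I$ extends to $Z_I\cap S_{r(I)}$, and the connected components of the level sets of these extensions generate the equivalence relation that defines $f$. Analytic sets are locally connected, so this gives the inclusion $\supset$ near $b$. It also shows that the $\varphi_x$, $x\in A'\cap U$, are all isomorphic over $\mathbb{Q}$. So they are countable in number, and by continuity $\varphi_x$ is locally constant on $A'\cap U$.

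By \ref{i:top}, the space $\hatP$ is compact and metrizable, and $f:E\to f(E)$ is closed and proper for every saturated $E\subset\olB$. Hence any neighborhood in $E$ of a fibre contains a saturated open one, and the image of the latter is open in $f(E)$. Moreover, the continuous functions on $E$ that are constant on fibres are exactly the pullbacks of continuous functions on $f(E)$. We will not distinguish between the two.

\section{Extension of Hodge norms}\label{S:proof}

In this section we prove Theorem \ref{T:main}. The norms are patched along a weight stratum in \S\ref{S:patch}. Functions are extended from one weight stratum to the next in \S\ref{S:extend}. The two steps are combined in \S\ref{S:finish}.

Shrink $X$ so that it is saturated. Let $E\subset X$ be saturated, and relatively open in a union of weight strata. We call a function $E\to\bR$ \emph{admissible} if it is continuous, smooth on each $Z_I^*\cap E$, and constant on fibres.

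\subsection{Construction along a weight stratum}\label{S:patch}

\begin{theorem}\label{T:patch}
Let $A'\subset X$ be any fibre, and let $S$ be its weight stratum. There is a saturated, relatively open neighborhood $O\subset S\cap X$ of $A'$, carrying admissible functions $g>0$ and $\rho\ge0$, such that:
\begin{enumerate}[label=\emph{(\roman*)},itemsep=3pt]
\item $g/h_I$ is locally constant on $Z_I\cap O$ whenever $Z_I^*\subset S$;
\item $A'=\{\rho=0\}$.
\end{enumerate}
\end{theorem}

The main point is the following consequence of the classical fact that two polarizations differ by an endomorphism. It takes the place of the comparison of monodromy cones along $A$ in \cite[\S3.4]{Rob23}.

\begin{lemma}\label{L:two}
Let $\varphi_x$ be a continuous family of Hodge structures on $G$, with connected parameter space. Suppose that two fixed forms $Q'$ and $Q''$ polarize every $\varphi_x$. Then the ratio of the two Hodge metrics on $\det F^p_xG_\mathbb{C}$ is independent of $x$.
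\end{lemma}

\begin{proof}
Write $Q''(u,v)=Q'(Tu,v)$; the operator $T$ does not depend on $x$. Both forms identify $G^{p,q}_x$ with the summand dual to $G^{q,p}_x$, so $T$ preserves every $G^{p,q}_x$. Thus $Q''(C_xu,\overline v)=Q'(C_xTu,\overline v)$, and the ratio of the squared lengths is the determinant of $T$ on $F^p_xG_\mathbb{C}$. This is continuous in $x$. Being a product of eigenvalues of $T$, it takes only finitely many values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:patch}]
Suppose that $Z_I^*\subset S$. A fibre in $S\cap X$ meets $Z_I$ in a compact analytic subset of $Z_I\cap S\cap X$, where $-\log h_I$ is plurisubharmonic. By the maximum principle,
\begin{equation}\label{E:max}
  \hbox{$h_I$ is locally constant on $Z_I\cap A''$, for every fibre $A''\subset S\cap X$.}
\end{equation}
So each $b\in A'$ is the center of a chart $U_b\subset X$ in which \ref{i:fibre} holds, and in which $h_I=h_I(b)$ on $A'\cap Z_I\cap U_b$ for all $I\in\cI_b$. We define $g$ and $\rho$ in these charts, and then patch.

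\smallskip
\emph{The function $g$.} Define $g_b$ on $S\cap U_b$ by
\begin{equation}\label{E:g}
  g_b \ = \ h_I/h_I(b) \quad\hbox{on}\quad Z_I\cap U_b\,,\qquad I\in\cI_b\,.
\end{equation}
If $I,I'\in\cI_b$, then $Z_I\cap Z_{I'}\cap U_b$ is a polydisc containing $b$. Both $Q_I$ and $Q_{I'}$ polarize $\varphi_x$ on it (Lemma \ref{L:phi}), so $h_I/h_{I'}$ is constant on it (Lemma \ref{L:two}). Hence $g_b$ is well-defined. It is smooth on each of the finitely many closed sets $Z_I\cap U_b$, and so is continuous.

\smallskip
\emph{The function $\rho$.} For $x\in S\cap U_b$, put $\xi_x=\varphi_x-\varphi_b\in\mathrm{End}(G)$ and
\begin{equation}\label{E:rho}
  \rho_b(x) \ = \ -\tr\big(\xi_x\,C_b\,\xi_x\,C_b^{-1}\big)\,.
\end{equation}
This function is also smooth on each $Z_I\cap U_b$, and continuous. Its definition involves no polarization. Given $x$, choose $I\in\cI_b$ with $x\in Z_I$. Since $Q_I$ polarizes both $\varphi_x$ and $\varphi_b$, the operator $\xi_x$ is skew for $Q_I$. Its adjoint for the inner product $Q_I(C_b\,\cdot,\cdot)$ on $G$ is therefore $\xi_x^*=-C_b\xi_xC_b^{-1}$. Thus $\rho_b(x)=\tr(\xi_x\xi_x^*)\ge0$, with equality exactly when $\varphi_x=\varphi_b$. By \ref{i:fibre}, the zero set of $\rho_b$ is $A'\cap U_b$.

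\smallskip
\emph{Patching.} Let $c\in A'\cap U_b$. Then $\varphi_c=\varphi_b$, and $h_I(c)=h_I(b)$ for all $I\in\cI_c\subset\cI_b$. So $(g_b,\rho_b)$ and $(g_c,\rho_c)$ have the same germ at $c$. Consequently any two of the local pairs have the same germ at each point of $A'$ where both are defined.

Cover $A'$ by finitely many open sets $U'_b\Subset U_b$. For any two of the centers $b,c$, consider the points of $S\cap\overline{U'_b}\cap\overline{U'_c}$ at which $(g_b,\rho_b)$ and $(g_c,\rho_c)$ have different germs. They form a closed subset of $S$ that misses $A'$. Deleting these finitely many subsets from $S\cap\bigcup U'_b$ leaves an open neighborhood $O$ of $A'$ in $S$. The restrictions of the $(g_b,\rho_b)$ to the sets $O\cap U'_b$ patch to a pair $(g,\rho)$ satisfying (i) and (ii).

Shrink $O$ so that it is saturated. Along every fibre in $O$, the function $g$ is locally constant by \eqref{E:max}, and $\rho$ is locally constant by \ref{i:fibre}. Fibres are connected, so both functions are admissible.
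\end{proof}

\subsection{Extension to the other weight strata}\label{S:extend}

Set $X_r=X\cap\bigcup_{j\ge r}S_j$. These sets are saturated and closed in $X$, and $X_0=X$.

\begin{theorem}\label{T:extend}
Every admissible function on $X_{r+1}$ extends to an admissible function on $X_r$.
\end{theorem}

Put $Y=f(X_r)$, $Y'=f(X_{r+1})$ and $P=Y\bs Y'=f(S_r\cap X)$. Then $Y'$ is closed in $Y$. The set $P$ is locally closed in $\hatP$, and so is locally compact and second countable. Once we have the next lemma, the theorem follows by the classical device, familiar from \cite{Whi34}, of smoothing with an error that tends to zero at the boundary.

\begin{lemma}\label{L:pou}
Every open cover of $P$ has a subordinate, locally finite partition of unity by admissible functions.
\end{lemma}

\begin{proof}
Let $\Omega$ be a neighborhood of $y$ in $P$. Apply Theorem \ref{T:patch} to the fibre over $y$. Choose an open set $\Omega'\ni y$ of $P$ with compact closure in $\Omega\cap f(O)$. Since $\rho$ vanishes only at $y$, there is an $\e>0$ with $\rho>\e$ on $\partial\Omega'$. Take a smooth $\chi:\bR\to\bR_{\ge0}$ with $\chi(0)=1$ and $\chi=0$ on $[\e,\infty)$. Then $\chi\circ\rho|_{\Omega'}$ has compact support. Its extension by zero is an admissible bump function, positive at $y$ and supported in $\Omega$.

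The rest is standard. Exhaust $P$ by compact sets $K_j\subset\mathrm{int}\,K_{j+1}$, with $K_j=\emptyset$ for $j\le0$. For each $j$, choose finitely many bump functions whose sum is positive on $K_j\bs\mathrm{int}\,K_{j-1}$, each supported in a member of the cover and away from $K_{j-2}$. Together they form a locally finite family. Divide by its sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:extend}]
We may assume that $Y'\ne\emptyset$. Fix a metric on $\hatP$, and let $\delta$ be the distance to $Y'$. By Tietze's theorem, the given function on $Y'$ extends to a continuous $v:Y\to\bR$. Each $y\in P$ has the open neighborhood
\[
  \Omega_y \ = \ \{z\in P \ : \ |v(z)-v(y)|<\delta(z)\}\,.
\]
Let $\{\beta_\alpha\}$ be a partition of unity as in Lemma \ref{L:pou}, with $\beta_\alpha$ supported in $\Omega_{y_\alpha}$. Define
\[
  u \,=\, v \ \hbox{ on } Y'\,,\qquad
  u \,=\, \sum_\alpha v(y_\alpha)\,\beta_\alpha \ \hbox{ on } P\,.
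\]
Then $u$ is admissible over $Y'$ and over the open set $P$. Since $|u-v|\le\delta$ on $Y$, it is also continuous, as a function on $Y$, at the points of $Y'$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{T:main}}\label{S:finish}

Let $S_r$ be the weight stratum containing $A$. Take $O$ and $g$ from Theorem \ref{T:patch}, with $A'=A$. Since $O$ is open in $X_r$, the set $X_r\bs O$ is saturated and closed in $X$. Remove it from $X$, so that now $X_r=O$.

Applying Theorem \ref{T:extend} $r$ times, we extend $\log g$ to an admissible function $u$ on $X_0=X$. Then $h=e^u$ is continuous and positive, and satisfies (i) and (ii). If $Z_I^*$ meets $A$, then $Z_I^*\subset S_r$, so $Z_I^*\cap X\subset O$. There $h=g$ is a positive multiple of $h_I$, and \eqref{E:psh} completes the proof of (iii). \hfill\qed

\begin{remark}[The constants]\label{R:constants}
Suppose that $Z_I^*$ meets $A$ and that $Z_I^*\cap X$ is disconnected. By \eqref{E:g}, every value of $h/h_I$ has the form $1/h_I(b)$ with $b\in A\cap Z_I$. So one constant serves all components if $h_I$ is constant on $A\cap Z_I$. This condition is also necessary: by continuity, it follows from the existence, on any neighborhood of $A$, of any continuous function that is constant on $A$ and equals a single positive multiple of $h_I$ on $Z_I^*$. Thus our $h$ has a single constant whenever any extension does.
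\end{remark}

\begin{remark}[The induced Hodge structure]\label{R:H}
In \cite{Rob23}, the norm $h_I$ is computed by viewing $\Lambda$ as the top Hodge line of $H=\bigotimes_p(\bigwedge^{\rank\cF^p}V)^{\ot m_p}$, and using the polarization that $N_I$ defines on $\tGr^{W^I}H$. The definition in \S\ref{S:local} uses instead the polarization of $\tGr^{W^I}H$ induced by $Q_I$. By Lemma \ref{L:two}, applied to $\tGr^{W^I}H$, the two metrics on $\Lambda|_{Z_I^*}$ differ by a constant factor. So Theorem \ref{T:main} is the same statement in either convention.
\end{remark}

\begin{thebibliography}{BFMT25}

\bibitem[BFMT25]{BFMT}
Benjamin Bakker, Stefano Filipazzi, Mirko Mauri, and Jacob Tsimerman.
\newblock Baily--Borel compactifications of period images and the b-semiampleness conjecture.
\newblock arXiv:2508.19215, 2025.

\bibitem[CK82]{CK82}
Eduardo Cattani and Aroldo Kaplan.
\newblock Polarized mixed Hodge structures and the local monodromy of a variation of Hodge structure.
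\newblock {\em Invent. Math.}, 67:101--115, 1982.

\bibitem[GGR26]{GGR}
Mark Green, Phillip Griffiths, and Colleen Robles.
\newblock Analog of Satake--Baily--Borel for period maps.
\newblock {\em Eur. J. Math.}, 12(3), 2026.
\newblock Section numbers refer to arXiv:2010.06720.

\bibitem[Gri70]{Gri70}
Phillip~A. Griffiths.
\newblock Periods of integrals on algebraic manifolds. III.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, 38:125--180, 1970.

\bibitem[HLS26]{HLS}
Zhengyu Hu, Kefeng Liu, and Yang Shen.
\newblock Semiampleness of Hodge line bundles and b-semiampleness of the moduli part.
\newblock arXiv:2611.12744, 2026.

\bibitem[Rob23]{Rob23}
Colleen Robles.
\newblock Extension of Hodge norms at infinity.
\newblock arXiv:2302.04014, 2023. Numbering refers to the revised version.

\bibitem[Rob25]{Rob25}
Colleen Robles.
\newblock Pseudoconvexity at infinity in Hodge theory: a codimension one example.
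\newblock In {\em Current developments in Hodge theory}, pages 141--181. Springer, Cham, 2025.

\bibitem[Sch73]{Sch73}
Wilfried Schmid.
\newblock Variation of Hodge structure: the singularities of the period mapping.
\newblock {\em Invent. Math.}, 22:211--319, 1973.

\bibitem[Whi34]{Whi34}
Hassler Whitney.
\newblock Analytic extensions of differentiable functions defined in closed sets.
\newblock {\em Trans. Amer. Math. Soc.}, 36:63--89, 1934.

\end{thebibliography}

\end{document}
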